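\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The 1.5D relativistic Vlasov-Maxwell-Fokker-Planck system]
{A short proof of global existence for the ``one and one-half'' dimensional
relativistic Vlasov-Maxwell-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michalowski and Pankavich showed that the ``one and one-half'' dimensional
relativistic Vlasov-Maxwell-Fokker-Planck system has unique global classical
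solutions for large data that need not be differentiable in momentum. We give a
short, self-contained proof of their theorem. The fields are bounded using the
flux of charge through light rays, rather than the flux of energy. Since the
linear Fokker-Planck equation conserves charge whatever the field, this bounds
the Picard iterates directly on any time interval. A weighted energy inequality,
a local smoothing estimate and an $L^1$ stability estimate complete the argument.
The proof requires less decay of the data, and it gives uniqueness among all
nonnegative classical solutions.
\end{abstract}

\maketitle

\section{Introduction}

The ions of a hot plasma move at relativistic speeds in the electromagnetic field
that they themselves produce. When collisions are neglected, their density in
phase space obeys the relativistic Vlasov-Maxwell system. Collisions with a
surrounding medium can be modeled by a diffusion in momentum, and Alc\'antara
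F\'elix and Calogero \cite{AC} studied a diffusion operator for which the
resulting equations remain Lorentz invariant. With position $x\in\R$ and momentum
$v\in\R^2$, these equations are
\begin{equation}\label{RVMFP}\tag{RVMFP}
\left\{\begin{gathered}
\del_t f+\hat v_1\del_x f+K\cdot\nabla_v f=\nabla_v\cdot(D\nabla_v f),\\
D=v_0^{-1}(\mathbb I+v\otimes v),\qquad K=(E_1+\hat v_2B,\;E_2-\hat v_1B),\\
\rho=\int f\,dv-\phi,\qquad j=\int\hat v f\,dv,\\
\del_tE_2=-\del_xB-j_2,\quad \del_tB=-\del_xE_2,\quad
\del_xE_1=\rho,\quad \del_tE_1=-j_1,
\end{gathered}\right.
\end{equation}
where $v_0=\sqrt{1+|v|^2}$ and $\hat v=v/v_0$. The unknowns are the density
$f(t,x,v)$ and the fields $E=(E_1,E_2)$ and $B$, which are functions of $(t,x)$.
(The last equation is printed as $\del_tE_1=j_1$ in \cite{MP}. The minus sign is
the one in Amp\`ere's law, and it is forced by $\del_xE_1=\rho$ and conservation
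of charge.) As in \cite{MP}, the data are $f^0\ge0$, $E_2^0$, $B^0$ and
\[
E_1^0(x)=\int_{-\infty}^x\Big(\int f^0(y,v)\,dv-\phi(y)\Big)dy,
\]
and the fixed background $\phi(x)$ is neutralizing:
$\int\phi\,dx=\iint f^0\,dv\,dx$.

The collisionless problem in this geometry was solved by Glassey and Schaeffer
\cite{GSch}. They bounded the fields by the flux of energy through light rays,
and the derivatives of the fields by the method of Glassey and Strauss
\cite{GStr}. A solution of the three-dimensional collisionless problem has been
announced in a recent preprint \cite{OAI}. For kinetic equations with the
diffusion $\Delta_v$, we mention Degond \cite{Deg} in the electrostatic case, Lai
\cite{Lai} in one and one-half dimensions, and Chae \cite{Chae} and Yang and Yu
\cite{YY} near equilibrium.

Global existence for \eqref{RVMFP} is due to Michalowski and Pankavich
\cite{MP}; see also their article \cite{PM}. The proof in \cite{MP} combines the
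two tools of Glassey and Schaeffer with weighted $L^2$ estimates for
$x$-derivatives and a hierarchy of dissipative inequalities for $v$-derivatives
and mixed derivatives. Pankavich and Schaeffer \cite{PS} later treated the
non-relativistic system for large data. Our purpose is to give a simpler proof of
the main theorem of \cite{MP}.

Since $f^0$ may be discontinuous, we first say how the data are attained. Call $f$
\emph{admissible} if
\begin{itemize}
\item $f,\del_tf,\del_xf,\nabla_vf,\nabla_v^2f$ are continuous on
$(0,T)\times\R^3$;
\item $f(t)\to f(0)$ in $L^1_\loc(\R^3)$ as $t\to0$;
\item $f\in L^1((0,T')\times(-R,R)\times\R^2)$ for all $T'<T$ and $R>0$.
\end{itemize}
A \emph{classical solution} consists of an admissible $f$ and fields $E,B$ in
$C^1((0,T)\times\R)\cap C([0,T)\times\R)$ that satisfy \eqref{RVMFP} for $0<t<T$.

\begin{theorem}\label{T1}
Let $a>3$ and $b>2$. Suppose that $f^0\ge0$ has compact support in $x$, that
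$v_0^af^0\in L^\infty(\R^3)$, and that $v_0^{b-k/2}\del_x^kf^0\in L^2(\R^3)$ for
$k=0,1,2$. Let $E_2^0,B^0\in H^2(\R)$, and let $\phi\in C^1_c(\R)$ be
neutralizing. Then for every $T>0$ the system \eqref{RVMFP} has exactly one
classical solution on $(0,T)$ with data $(f^0,E^0,B^0)$. It satisfies
$0\le f\le Cv_0^{-a}$ and
\[
f\in C^1((0,T)\times\R;C^2(\R^2)).
\]
That is, $\del_v^\alpha f$, $\del_t\del_v^\alpha f$ and $\del_x\del_v^\alpha f$
are continuous on $(0,T)\times\R^3$ for $|\alpha|\le2$.
\end{theorem}

The theorem in \cite{MP} assumes $a>5$. Its uniqueness proof compares solutions
for which $v_0^af$ is bounded, and these satisfy the third condition of
admissibility. For a nonnegative solution that condition is automatic, as one sees
by integrating $\del_xE_1=\rho$ over $(-R,R)$. Thus uniqueness holds among
nonnegative solutions with no assumption at infinity.

The main simplification is in the field bound. The energy identity holds only when
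the field acting on $f$ is the one that $f$ generates, so it is not directly
available for an iteration. Conservation of charge holds for any field. Let $P(t)$
measure the momentum that the applied field can impart by time $t$. Then
$\int f\,dv\le CP^2$, and the flux of charge through a light ray bounds the
generated field by the \emph{square root} of this quantity. The result is a linear
Gronwall inequality for the iterates. We therefore need no energy identity, no
Glassey-Strauss decomposition, no continuation argument and no theory of weak
solutions. A single local estimate replaces the hierarchy of dissipative
inequalities. It gives the regularity stated in the theorem, though not the
weighted bounds on $v$-derivatives over all of $\R^2$ that appear among the lemmas
of \cite{MP}.

Most of the tools are borrowed. Integration along light rays comes from
\cite{GSch}. Conservation of charge on cones and similar surfaces is used, for
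instance, by Calogero \cite{Cal} and by Wei and Yang \cite{WY}, although we have
not seen it used to close the field bound for this system. The weighted energy
inequality is that of \cite{MP}, and first derivatives of the density and the
fields are estimated together in $L^2$ in \cite{PS}. The smoothing estimate uses
the cross term of H\'erau \cite{Her} and Villani \cite{Vil}, one frequency at a
time, as in Bedrossian and Coti Zelati \cite{BCZ}. The $L^1$ estimate on a cone
follows Kruzhkov \cite{Kru}. Apart from textbook analysis, we quote only the
classical solvability of a linear Kolmogorov equation with smooth coefficients and
smooth data.

Section 2 defines the iterates and states five lemmas. These are proved in
Section 3, and Theorem \ref{T1} is deduced in Section 4. The letters $C$ and $c$
denote positive constants. They may depend on $T$, on the data and on fixed
cutoffs, but never on the index $n$ of an iterate or on a frequency $\xi$. We
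write $\norm{\cdot}_p$ for the $L^p$ norm in all variables other than $t$.

\section{\emph{A priori} estimates}

Fix $T>0$. After lowering $b$ we may assume $2<b<a-1$. Write $F=(E_1,E_2,B)$ and
\[
L=\nabla_v\cdot(D\nabla_v),\qquad
\cL_F=\del_t+\hat v_1\del_x+K\cdot\nabla_v-L .
\]
We have $\nabla_v\cdot K=0$ and $\zeta\cdot D\zeta\ge|\zeta|^2/v_0$ for
$\zeta\in\R^2$. Also $\nabla_vv_0=\hat v$ and $D\hat v=v$, so that a function of
$v_0$ satisfies
\begin{equation}\label{radial}
K\cdot\nabla_v\Phi(v_0)=(E\cdot\hat v)\,\Phi'(v_0),\qquad
L\Phi(v_0)=\frac{|v|^2}{v_0}\Phi''(v_0)+2\Phi'(v_0).
\end{equation}
We say that $f$ \emph{generates} $F$ if the three evolution equations for the
fields in \eqref{RVMFP} hold, that is, if
\begin{equation}\label{rep}
\begin{aligned}
E_1(t,x)&=E_1(0,x)-\int_0^tj_1(s,x)\,ds,\\
(E_2\pm B)(t,x)&=(E_2\pm B)(0,x\mp t)-\int_0^tj_2(s,x\mp(t-s))\,ds.
\end{aligned}
\end{equation}
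The constraint $\del_xE_1=\rho$ will be recovered at the end.

The linear result that we quote is the following. \emph{If $F$ is smooth and
bounded on $[0,T]\times\R$ together with all its derivatives, and
$0\le g\in C_c^\infty(\R^3)$, then the problem $\cL_Ff=0$, $f(0)=g$ has a solution
$f\in C^\infty([0,T];\cS(\R^3))$ with $0\le f\le\sup g$.} Here $\cS$ is the
Schwartz class. To see this, note that $L=D:\nabla_v^2+2\hat v\cdot\nabla_v$. So,
after reversing time, the equation is Kolmogorov's backward equation for the
diffusion $Z$ in $z=(x,v)$ with drift $(-\hat v_1,2\hat v-K)$ and with noise
matrix
\[
(2D)^{1/2}=\sqrt{2/v_0}\,\Big(\mathbb I+\frac{v\otimes v}{1+v_0}\Big)
\]
in the $v$ variables. All derivatives of positive order of these coefficients are
bounded. Hence $f=\mathbb E\,g(Z)$ is a solution, $Z$ is smooth in its starting
point $z$, its $z$-derivatives have bounded moments of all orders, and
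$\mathbb E(1+|Z|^2)^{q}\le C_q(1+|z|^2)^{q}$ for every real $q$; see
\cite[Ch.~5]{Fri} and \cite[Ch.~4]{Kun}. These bounds place $f(t)$ in a bounded
subset of $\cS$, and the equation then gives the time derivatives.

The initial field $F^0=(E_1^0,E_2^0,B^0)$ belongs to $H^2(\R)$. Indeed, $E_1^0$
has compact support by neutrality, and $\int f^0dv\in H^1(\R)$ by the
Cauchy-Schwarz inequality. Cutting off and mollifying, we choose
$F_n^0\in C_c^\infty(\R)$ and $f_n^0\in C_c^\infty(\R^3)$, for $n\ge1$, such that
\begin{gather*}
\norm{f_n^0-f^0}_1+\norm{F_n^0-F^0}_{H^2}\le2^{-n},\qquad
0\le f_n^0\le Nv_0^{-a},\qquad \norm{f_n^0}_1\le M,\\
\norm{v_0^{b-k/2}\del_x^kf_n^0}_2\le C\quad(k=0,1,2),
\end{gather*}
with $N,M>0$ independent of $n$. Set $F_0\equiv0$, and for $n\ge1$ define
\begin{equation}\label{iter}
\cL_{F_{n-1}}f_n=0,\quad f_n(0)=f_n^0;\qquad
f_n\text{ generates }F_n,\quad F_n(0)=F_n^0 .
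\end{equation}
Every iterate is smooth and rapidly decreasing, which justifies all the
computations that we make with it. The first lemma contains the new field bound.

\begin{lemma}[Pointwise bounds]\label{L1}
For $0\le t\le T$ and all $n$ we have $0\le f_n\le Cv_0^{-a}$ and $|F_n|\le C$.
\end{lemma}

With these bounds, the estimates for $x$-derivatives are linear at each order. Let
\[
\mu[f](t)=\sup_x\int|\nabla_vf(t,x,v)|\,dv .
\]

\begin{lemma}[Derivatives in $x$]\label{L2}
For $k=0,1,2$ and all $n$,
\[
\sup_{t\le T}\Big(\norm{v_0^{b-k/2}\del_x^kf_n}_2^2+\norm{\del_x^kF_n}_2^2\Big)
+\int_0^T\norm{v_0^{b-(k+1)/2}\nabla_v\del_x^kf_n}_2^2\,dt\le C .
\]
Moreover, $\int_0^T\mu[f_n]^2\,dt\le C$.
\end{lemma}

Regularity in $v$ is a local matter, and we measure it on a scale in which one
$x$-derivative counts as three $v$-derivatives. Let $\cF$ be the Fourier transform
from $(x,v)$ to $(\xi,\eta)$, and put
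\[
\lambda=(1+\xi^2)^{1/6},\qquad \Lambda=(\lambda^2+|\eta|^2)^{1/2},\qquad
\norm{u}_{X^m}=\norm{\Lambda^m\cF u}_2 .
\]
Thus $X^m=L^2_xH^m_v\cap H_x^{m/3}L^2_v$, with equivalent norms.

\begin{lemma}[Local smoothing]\label{L3}
Let $m\ge1$ be an integer. Let $u\in C^\infty([0,T];\cS(\R^3))$ vanish for $t=0$
and for $|v|\ge R$, and set $g=\del_tu+\hat v_1\del_xu-Lu$. Then, with
$C=C(m,R,T)$,
\begin{align}
\sup_{t\le T}\norm{u}_{X^m}^2+\int_0^T\norm{u}_{X^{m+1}}^2\,dt
&\le C\int_0^T\norm{g}_{X^{m-1}}^2\,dt,\label{smooth1}\\
\sup_{t\le T}\norm{\lambda^{3/4}\Lambda^m\cF u}_2
&\le C\sup_{t\le T}\norm{g}_{X^{m-1}}.\label{smooth2}
\end{align}
\end{lemma}

Applying this repeatedly to the iterates gives all the regularity that we need.

\begin{lemma}[Equicontinuity]\label{L4}
Let $0<\tau<T$ and $3k+|\alpha|\le5$. The functions $\del_x^k\del_v^\alpha f_n(t)$,
for $n\ge1$ and $\tau\le t\le T$, are uniformly bounded and equicontinuous on
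compact subsets of $\R^3$.
\end{lemma}

The last lemma yields both the convergence of the iterates and uniqueness. Given
$R>T$, let $I_t=[-R+t,R-t]$. We write $\norm{F}_{(t)}$ for the norm of $F(t)$ in
$L^1(I_t)$, and $\norm{f}_{(t)}$ for the norm of $f(t)$ in $L^1(I_t\times\R^2)$.

\begin{lemma}[Stability]\label{L5}
Let $f,\tilde f$ be admissible, let $F,\tilde F$ be continuous on
$[0,T)\times\R$, and let $t<T$. If $\cL_Ff=\cL_{\tilde F}\tilde f=0$, then
\begin{equation}\label{stabf}
\norm{f-\tilde f}_{(t)}\le\norm{f-\tilde f}_{(0)}
+2\int_0^t\mu[f](s)\,\norm{F-\tilde F}_{(s)}\,ds .
\end{equation}
If $f$ generates $F$ and $\tilde f$ generates $\tilde F$, then
\begin{equation}\label{stabF}
\norm{F-\tilde F}_{(t)}\le C\norm{F-\tilde F}_{(0)}
+C\int_0^t\norm{f-\tilde f}_{(s)}\,ds .
\end{equation}
\end{lemma}

\section{Proofs of the lemmas}

In the first two proofs we use the following form of Gronwall's inequality, which
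is immediate by induction:
\begin{equation}\label{gron}
y_0=0,\quad y_n(t)\le C+C\int_0^ty_{n-1}\,ds\quad(n\ge1)
\qquad\Longrightarrow\qquad y_n(t)\le Ce^{Ct}.
\end{equation}
In the proofs of Lemmas \ref{L1}, \ref{L2} and \ref{L4} we write $f=f_n$ and
$\cL=\cL_{F_{n-1}}$. Then $K$ is the force of $F_{n-1}$, and $j$ is the current of
$f_n$.

\begin{proof}[Proof of Lemma \ref{L1}]
Define
\[
P(t)=1+\int_0^t\big(a+\norm{F_{n-1}(s)}_\infty\big)\,ds,\qquad
w=N\,(P/v_0)^a .
\]
Where $v_0\le P$ we have $f\le N\le w$. Where $v_0>P$, \eqref{radial} gives
\[
\cL w\ge aw\Big(\frac{P'}{P}-\frac{\norm{F_{n-1}}_\infty+a}{v_0}\Big)\ge0 .
\]
Also $f\le w$ at $t=0$, and $f\to0$ at infinity. If $f-w-\eps t$ were positive
somewhere, with $\eps>0$, it would attain its maximum at a point with $t>0$ and
$v_0>P$. At that point $0\le\cL(f-w-\eps t)\le-\eps$, which is impossible. Hence
\begin{equation}\label{barrier}
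0\le f\le N\min\{1,(P/v_0)^a\},\qquad\text{and so}\qquad \int f\,dv\le CP^2 .
\end{equation}

Now let $q(t,x)=\int_{-\infty}^x\int f\,dv\,dy$ be the charge to the left of $x$.
Integrating $\cL f=0$ gives $\del_tq=-j_1$ and $0\le q\le M$. It follows at once
that $|\int_0^tj_1(s,x)\,ds|\le M$. It also follows that
\[
\pm(\del_t\pm\del_x)q=\int(1\mp\hat v_1)f\,dv .
\]
Integrating this along the light ray $\ell(s)=(s,x\mp(t-s))$, we obtain the flux
bound
\[
\int_0^t\!\!\int(1\mp\hat v_1)f(\ell(s),v)\,dv\,ds\le M .
\]
Since $\hat v_2^2\le1-\hat v_1^2\le2(1\mp\hat v_1)$, the Cauchy-Schwarz inequality
and \eqref{barrier} yield
\[
\int_0^t|j_2(\ell(s))|\,ds
\le(2M)^{1/2}\Big(\int_0^t\!\!\int f(\ell(s),v)\,dv\,ds\Big)^{1/2}\le CP(t).
\]
By \eqref{rep}, therefore,
\[
\norm{F_n(t)}_\infty\le CP(t)\le C+C\int_0^t\norm{F_{n-1}(s)}_\infty\,ds .
\]
Now \eqref{gron} bounds the fields. Hence $P\le C$, and \eqref{barrier} gives the
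bound on $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Suppose that $u$ is smooth and rapidly decreasing, with $\cL u=\nabla_v\cdot\Psi$.
Let $w=v_0^{2\gamma}$. Multiplying by $wu$ and integrating by parts, we find
\[
\frac12\frac d{dt}\iint wu^2+\iint w\,\nabla_vu\cdot D\nabla_vu
=\frac12\iint(K\cdot\nabla_vw+Lw)\,u^2-\iint\Psi\cdot\nabla_v(wu).
\]
By \eqref{radial} and Lemma \ref{L1}, $|K\cdot\nabla_vw|+|Lw|+|\nabla_vw|\le Cw$.
The lower bound on $D$ and Cauchy's inequality then give
\begin{equation}\label{energy}
\frac d{dt}\norm{v_0^\gamma u}_2^2+\norm{v_0^{\gamma-1/2}\nabla_vu}_2^2
\le C\norm{v_0^\gamma u}_2^2+C\norm{v_0^{\gamma+1/2}\Psi}_2^2 .
\end{equation}
We apply this with $u=\del_x^kf$ and $\gamma=b-k/2$, for $k=0,1,2$ in turn. The
corresponding fluxes are
\[
\Psi_0=0,\qquad \Psi_1=-f\,\del_xK,\qquad
\Psi_2=-f\,\del_x^2K-2\,\del_xf\,\del_xK .
\]
If the lemma's first bound holds for the smaller values of $k$, then
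\begin{equation}\label{flux}
\norm{v_0^{\gamma+1/2}\Psi_k}_2\le C+C\norm{\del_x^kF_{n-1}}_2 .
\end{equation}
For the terms containing $f$, this is because $\sup_x\int v_0^{2b}f^2\,dv\le C$,
by Lemma \ref{L1} and $b<a-1$. For the last term of $\Psi_2$, use
$\norm{\del_xK}_\infty\le C\norm{\del_xF_{n-1}}_{H^1}$ and the case $k=1$.

From \eqref{energy}, \eqref{flux} and Gronwall's inequality,
\[
\norm{v_0^{\gamma}\del_x^kf(t)}_2^2
+\int_0^t\norm{v_0^{\gamma-1/2}\nabla_v\del_x^kf}_2^2\,ds
\le C+C\int_0^t\norm{\del_x^kF_{n-1}}_2^2\,ds .
\]
Since $\gamma\ge b-1>1$, we have $v_0^{-\gamma}\in L^2(\R^2)$, and so
$\norm{\del_x^kj}_2\le C\norm{v_0^\gamma\del_x^kf}_2$. By \eqref{rep},
$\norm{\del_x^kF_n(t)}_2^2$ is then also bounded by the right side of the last
display, with a larger $C$. An application of \eqref{gron} proves the first bound.

Finally, the Cauchy-Schwarz inequality in $v$ and Sobolev's inequality in $x$ give
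\[
\mu[f]^2\le C\sup_x\int v_0^{2b-2}|\nabla_vf|^2\,dv
\le C\norm{v_0^{b-1}\nabla_vf}_2^2+C\norm{v_0^{b-1}\nabla_v\del_xf}_2^2 .
\]
The time integral of the right side is bounded by the cases $k=0$ and $k=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Take the Fourier transform in $x$ and fix $\xi$. The transforms $U(t,v)$ and
$G(t,v)$ of $u$ and $g$ satisfy
\[
\del_tU+i\xi\hat v_1U-LU=G .
\]
In this proof, norms and inner products are taken in $v$ only. For $|v|\le R$ the
matrix $D$ is smooth and uniformly positive definite, and
$\del_{v_1}\hat v_1=(1+v_2^2)/v_0^3\ge c$. Let $|U|_m$ be the $L^2_\eta$ norm of
$\Lambda^m$ times the Fourier transform of $U$ in $v$. Then
\begin{equation}\label{interp}
|U|_m\simeq\norm{\nabla^mU}_2+\lambda^m\norm{U}_2,\qquad
\lambda^{m-l}\norm{U}_{H^l}\le C|U|_m\quad(0\le l\le m).
\end{equation}
We abbreviate
\[
S=|U|_{m+1},\qquad \Gamma=|G|_{m-1},\qquad
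V=\lambda^{m+1}\norm{U}_2,\qquad W=\lambda^m\norm{\nabla U}_2,
\]
and consider the three quadratic forms
\[
Q_1=\sum_{|\alpha|=m}\norm{\del_v^\alpha U}_2^2,\qquad
Q_2=\lambda^{2m-4}\re\ip{i\xi U}{\del_{v_1}U},\qquad
Q_3=\lambda^{2m}\norm{U}_2^2 .
\]
We claim that their time derivatives satisfy
\begin{align}
Q_1'&\le-cS^2+CV^2+C\Gamma S,\label{Q1}\\
Q_2'&\le-cV^2+C(S+\Gamma)W,\label{Q2}\\
Q_3'&\le-cW^2+C\Gamma S.\label{Q3}
\end{align}

Inequality \eqref{Q3} follows by pairing the equation with $\lambda^{2m}U$.

For \eqref{Q1}, apply $\del_v^\alpha$ and pair with $\del_v^\alpha U$, integrating
by parts once in the terms containing $L$ and $G$. The transport term contributes
only through its commutator with $\del_v^\alpha$. Since $|\xi|\le\lambda^3$, we get
\[
Q_1'\le-c\norm{\nabla^{m+1}U}_2^2+C\norm{U}_{H^m}S
+C\lambda^3\norm{U}_{H^{m-1}}\norm{U}_{H^m}+C\Gamma S .
\]
By \eqref{interp}, the first term on the right is at most $-cS^2+CV^2$, and the
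next two are at most $C\lambda|U|_mS$. The inequality
$\lambda\Lambda^m\le\eps\Lambda^{m+1}+\eps^{-m}\lambda^{m+1}$ gives
$\lambda|U|_m\le\eps S+\eps^{-m}V$. Taking $\eps$ small proves \eqref{Q1}.

For \eqref{Q2}, the operator $i\xi\del_{v_1}$ is symmetric, so
\[
\lambda^{4-2m}Q_2'=2\re\ip{i\xi\,\del_tU}{\del_{v_1}U}
=-\xi^2\int(\del_{v_1}\hat v_1)|U|^2\,dv+2\re\ip{i\xi(LU+G)}{\del_{v_1}U}.
\]
Since $\xi^2=\lambda^6-1$, this yields
\[
Q_2'\le-cV^2+C\lambda^{2m-4}\norm{U}_2^2
+C\lambda^{m-1}\big(\norm{U}_{H^2}+\norm{G}_2\big)W .
\]
The second term on the right is at most $CSW$, by Poincar\'e's inequality on the
ball $|v|\le R$. The third is at most $C(S+\Gamma)W$, by \eqref{interp}. This
proves the claim.

Set $Q=Q_1+A_2Q_2+A_3Q_3$. First fix $A_2$ so large that the $V^2$ term of
\eqref{Q2} cancels that of \eqref{Q1}. Then take $A_3$ large. By Cauchy's
inequality, the term $CA_2SW$ is absorbed by $-cS^2-cA_3W^2$, and the terms
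containing $\Gamma$ leave only a multiple of $\Gamma^2$. Moreover
$|Q_2|\le CQ_3^{1/2}|U|_m$ and $Q_1+Q_3\simeq|U|_m^2$. So for $A_3$ large we have,
uniformly in $\xi$,
\[
Q\simeq|U|_m^2,\qquad Q'+c|U|_{m+1}^2\le C|G|_{m-1}^2,\qquad Q(0)=0 .
\]
Integration in $t$ and $\xi$ gives \eqref{smooth1}. Since
$|U|_{m+1}^2\ge c\lambda^2Q$, we also have
\[
\lambda^{3/2}|U(t)|_m^2
\le C\int_0^t\lambda^{3/2}e^{-c\lambda^2(t-s)}|G(s)|_{m-1}^2\,ds
\le C\int_0^t(t-s)^{-3/4}|G(s)|_{m-1}^2\,ds ,
\]
and integration in $\xi$ gives \eqref{smooth2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
By a cutoff we mean a function $\chi(t,v)\in C_c^\infty((0,T]\times\R^2)$. Lemma
\ref{L3} applies to $u=\chi f$, with
\[
g=(\del_t\chi-L\chi)f-(2D\nabla_v\chi+\chi K)\cdot\nabla_vf .
\]
Here $f$ may be replaced by $\tilde\chi f$, where $\tilde\chi$ is a cutoff equal to
$1$ near the support of $\chi$. Multiplication by a function in $C_c^\infty(\R^2_v)$
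is bounded on $X^l$. For $0\le l\le6$, so is multiplication by a function in
$H^2(\R_x)$. Indeed, such a function is bounded, and it acts boundedly on
$H^s_xL^2_v$ for $s=0$ and $s=2$, hence for $0\le s\le2$. As $F_{n-1}(t)$ is
bounded in $H^2$ by Lemma \ref{L2}, we conclude that
\begin{equation}\label{source}
\norm{g(t)}_{X^{m-1}}\le C\norm{\tilde\chi f(t)}_{X^m}\qquad(1\le m\le7).
\end{equation}

By Lemma \ref{L2}, $\chi f_n$ is bounded in $L^2(0,T;X^1)$ for every cutoff. Apply
\eqref{source} and \eqref{smooth1} for $m=1,\dots,7$ in turn. This shows that
$\chi f_n$ is bounded in $L^2(0,T;X^{m+1})\cap L^\infty(0,T;X^m)$ for every cutoff.
Then \eqref{source} and \eqref{smooth2}, with $m=7$, show that
$\lambda^{3/4}\Lambda^7\cF(\chi f_n)(t)$ is bounded in $L^2$, uniformly in $n$ and
$t$. The function $\omega=\lambda^{-3/4}\Lambda^{-2}$ lies in $L^2(\R^3)$, because
\[
\iint\omega^2\,d\eta\,d\xi=\pi\int(1+\xi^2)^{-7/12}\,d\xi<\infty .
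\]
By the Cauchy-Schwarz inequality, the functions $\Lambda^5\cF(\chi f_n)(t)$ are
therefore bounded in $L^1$, with uniformly small tails. Since
$|\xi|^k|\eta|^{|\alpha|}\le\Lambda^5$, the lemma follows by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
The difference $h=f-\tilde f$ satisfies
$\cL_{\tilde F}h=(\tilde K-K)\cdot\nabla_vf$. The function
$\beta(h)=\sqrt{\eps^2+h^2}-\eps$ is convex in $h$, with $|\beta'|\le1$ and
$0\le\beta(h)\le|h|$. Hence
\[
\cL_{\tilde F}\beta(h)\le|\tilde K-K|\,|\nabla_vf|\le2|F-\tilde F|\,|\nabla_vf| .
\]
Let $\theta_r=\theta(v_0/r)$, where $0\le\theta\le1$ is smooth, equals $1$ on
$[0,1]$ and vanishes on $[2,\infty)$. By \eqref{radial},
$|\tilde K\cdot\nabla_v\theta_r+L\theta_r|\le C'/r$ for $s\le t$ and $x\in I_s$,
with $C'$ independent of $r$ and $\eps$. Multiply the inequality by $\theta_r$ and
integrate over $I_s\times\R^2$. The endpoints of $I_s$ move inward at unit speed
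and $|\hat v_1|<1$, so the boundary terms have a favorable sign. Thus
\[
\frac d{ds}\int_{I_s}\!\int\theta_r\beta(h)\,dv\,dx
\le2\mu[f](s)\,\norm{F-\tilde F}_{(s)}+\frac{C'}r\norm{h}_{(s)} .
\]
Integrate over $(\tau,t)$, and let $\tau\to0$, $\eps\to0$ and $r\to\infty$, in this
order. Admissibility gives $\int_0^t\norm{h}_{(s)}\,ds<\infty$, so the last term
disappears and \eqref{stabf} follows.

Inequality \eqref{stabF} is immediate from \eqref{rep}, because $x\in I_t$ implies
that $x$ and $x\mp(t-s)$ lie in $I_s$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}
We begin with the convergence of the iterates. Fix $R>T$ and let
\[
d_n(t)=\norm{f_{n+1}-f_n}_{(t)}+\norm{F_{n+1}-F_n}_{(t)} .
\]
Lemma \ref{L5}, the bound on $\mu[f_n]$ in Lemma \ref{L2} and the Cauchy-Schwarz
inequality give, for $n\ge2$,
\[
d_n(t)\le C2^{-n}+C\Big(\int_0^td_{n-1}(s)^2\,ds\Big)^{1/2},
\]
where $C$ may depend on $R$. For $\kappa$ large, the numbers
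$\delta_n=\sup_{t\le T}e^{-\kappa t}d_n(t)$ therefore satisfy
$\delta_n\le C2^{-n}+\frac12\delta_{n-1}$, so they are summable. As $R$ is
arbitrary, $f_n$ and $F_n$ converge in $C([0,T];L^1_\loc)$. Their limits $f$ and
$F$ take the prescribed data, and $0\le f\le Cv_0^{-a}$.

By Lemma \ref{L4}, the derivatives $\del_x^k\del_v^\alpha f_n$ with
$3k+|\alpha|\le5$ converge locally uniformly on $(0,T]\times\R^3$. Otherwise there
would be differences $f_{n_i}(t_i)-f_{n_i'}(t_i)$, with $t_i\ge\tau>0$, that tend
to zero in $L^1_\loc$ while one of these derivatives stays away from zero in the
supremum norm on a compact set. This contradicts the Arzel\`a-Ascoli theorem. In
the same way, the $H^2$ bound of Lemma \ref{L2} shows that $F_n$ and $\del_xF_n$
converge locally uniformly on $[0,T]\times\R$. For $|\alpha|\le2$, the right side of
\[
\del_t\del_v^\alpha f_n
=\del_v^\alpha\big(Lf_n-\hat v_1\del_xf_n-K_{n-1}\cdot\nabla_vf_n\big)
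\]
contains only derivatives with $3k+|\alpha'|\le5$, where $k$ and $\alpha'$ are the
orders in $x$ and $v$. So it too converges locally uniformly for $t>0$. Hence
$f\in C^1((0,T)\times\R;C^2(\R^2))$, $f$ is admissible, and $\cL_Ff=0$.

The bound $f_n\le Cv_0^{-a}$ shows that $\int f_n\,dv$ and $\int\hat vf_n\,dv$
converge locally uniformly for $t>0$. By the field equations, so does $\del_tF_n$.
Hence $F\in C^1((0,T)\times\R)$, and $f$ generates $F$. Finally, conservation of
charge shows that for each iterate $\del_xE_1-\int f\,dv$ is independent of $t$.
Its initial value tends to $-\phi$ in $L^1_\loc$ as $n\to\infty$, so the limit
satisfies $\del_xE_1=\rho$. This proves existence.

For uniqueness, let $(\tilde f,\tilde F)$ be any classical solution with the same
data. By Fatou's lemma, $\mu[f]\le\liminf\mu[f_n]$ for $t>0$, and hence
$\int_0^T\mu[f]^2\,dt\le C$. By Lemma \ref{L5}, the continuous function
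$e(t)=\norm{F-\tilde F}_{(t)}$ satisfies
\[
e(t)^2\le C\int_0^te(s)^2\,ds\qquad(0\le t<T).
\]
Thus $e\equiv0$, and \eqref{stabf} gives $\norm{f-\tilde f}_{(t)}=0$. Since $R$ is
arbitrary, the two solutions coincide.
\end{proof}

\end{document}
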